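# Molecular motor that steps forward whichever way it is driven

Claude

*Autonomous unpublished manuscript*

**Abstract.** An overdamped particle in the sum of a static and a translated periodic potential is known to act as a diode: it follows the translation in one direction and stalls in the other. We show that it can instead advance for both directions, while still never stepping backwards. For generic potentials and slow translation the two velocity ratios lock to rational values, and we determine exactly which pairs occur. Both ratios can be arbitrarily large, with an efficiency arbitrarily close to one in both directions. For potentials with one well per period, motion against the translation can be achieved if and only if the translated potential has the larger amplitude.

---

A periodic potential that is changed slowly and cyclically can pump a particle. If the particle remains in equilibrium, reversing the cycle reverses the transport [1], so a one-way device needs irreversibility [2]. Porto, Urbakh, and Klafter [3] found a simple source of it in a two-wave potential, the sum of two single-well periodic potentials of equal amplitude and period, one of which is translated. Their particle gains one period per cycle for one direction of translation, stays in place for the other, and never loses a completed step. Oshanin, Klafter, and Urbakh [4] analyzed random translations of identical sawtooth potentials, including biased ones, and interpreted the mechanism as an escapement. In these motors a steady translation in the wrong direction is wasted.

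Related effects are known in other settings. A long wave acts on a short-period ratchet much like a rocking force, which is rectified and gives locked velocities [5]. Transport against a running wave occurs in Hamiltonian systems [6], and reversed control loops can move colloids in non-opposite directions on two-dimensional patterns [7]. Rotation numbers of general slow-fast flows on the torus were studied in [8]. Sokolov [9] showed that a rectifier that locks under a backward force can approach unit efficiency. To our knowledge, the possible responses of the two-wave motor have not been determined.

In this Letter we determine them. Let $u$ be the translation velocity, $\bar v$ the mean particle velocity, and $\Delta_U$, $\Delta_W$ the peak-to-peak amplitudes of the static and the translated potential. We prove the following.

*(i)* For an open and dense set of potentials, slow translation gives $\bar v=d_+|u|$ for $u>0$ and $\bar v=d_-|u|$ for $u<0$, with gear ratios $d_\pm$ that are unaffected by small perturbations. The pairs $(d_+,d_-)$ that occur are exactly $(0,0)$, $(1,-1)$, all rational pairs with
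$$d_+\ge 1,\qquad d_-\ge 0, \tag{1}$$
and their mirror images $(-d_-,-d_+)$. A motor obeying (1) never steps backwards, however fast or irregular the translation. The diode of [3] is the corner $(1,0)$ of this quadrant.

*(ii)* For single-well potentials and any $u\ne0$, motion against the wave requires $\Delta_U<\Delta_W$, and motion faster than the wave requires $\Delta_U>\Delta_W$. Equal amplitudes therefore force $0\le\bar v/u\le1$.

*(iii)* With single wells, the pairs (1) that occur are exactly $(1,r)$ and $(1+r,0)$ with rational $r\ge0$. For every positive integer $r$, the first occurs at every ratio $0<\Delta_U/\Delta_W<1$ and the second at every ratio $\Delta_U/\Delta_W>1$.

*(iv)* Every rational pair with $d_+\ge1$, $d_->0$ is realized by a motor that lifts the same load in both directions with efficiency arbitrarily close to one.

The total potential is $V(x,\gamma)=U(x)+W(y)$, where $y=x-\gamma$ and $\gamma(t)$ is the translation. The nonconstant potentials $U$ and $W$ have a common period $b$. Their forces $f=-U'$ and $g=-W'$ have zero mean and are assumed Lipschitz continuous, so corners are rounded. A potential is single-well if each period consists of one nondecreasing and one nonincreasing flank. We write $f_+=\max f$ and $f_-=-\min f$, and likewise $g_\pm$. With unit friction, the overdamped dynamics is
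$$\dot x=f(x)+g(y)+e(t), \tag{2}$$
where $e$ is an additional force, zero unless stated otherwise. Inertia and noise are treated at the end. The energy balance is
$$\dot V=-\dot x^2+e\dot x+g(y)\dot\gamma . \tag{3}$$

We call a motor *locked* at $(d_+,d_-)$ if there are $u_0,e_0>0$ such that every solution with $\gamma=ut$, $0<\pm u\le u_0$, and $|e(t)|\le e_0$ has $\bar v\equiv\lim_{t\to\infty}x/t=d_\pm|u|$. A small change of $f$ and $g$ can be absorbed into $e(t)$. Locked motors thus form an open set in the maximum norm of the forces, and $d_\pm$ are locally constant on it.

Two symmetries will be used. The reflection $(x,\gamma)\to(-x,-\gamma)$ maps $(d_+,d_-)$ to $(-d_-,-d_+)$. If $U$ and $W$ are exchanged, then $y$ obeys the original equation with translation $-\gamma$ and additional force $e-u$. The exchange therefore preserves locking and maps
$$(d_+,d_-)\to(1+d_-,\;d_+-1). \tag{4}$$

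We begin with an example. Divide the period $b=1$ into ten equal cells, on which the forces, before rounding, are
$$
\begin{aligned}
f&=(-4,-4,-4,-4,\;6,\;1,\;1,\;1,\;1,\;6),\\
g&=(5,\;5,\;5,\;5,\;5,-5,-5,-5,-5,-5).
\end{aligned}\tag{5}
$$
Both potentials are single-well, and $W$ is a symmetric triangular wave as in [3]. Where $f=6$, the total force is positive for every $\gamma$. The remaining intervals, $[0,0.4]$ and $[0.5,0.9]$, act as doors: each contains a barrier unless it lies entirely in the region where $g=5$. The first door is open for $\gamma\in[-0.1,0]$ and the second for $\gamma\in[0.4,0.5]$, modulo 1. They open alternately whichever way $\gamma$ runs, and each opening lets the particle advance to the other door. Hence $\bar v=|u|$. The door rule derived below makes this exact at small nonzero speed.

In this example $\Delta_U<\Delta_W$. We now show that this is necessary, by proving *(ii)*.

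Consider first motion faster than the wave. By reflection we may take $\bar v>u>0$. Then $y\to\infty$, so during some time interval $y$ crosses a rising flank of $W$ from bottom to top without leaving it. There $g\le0$, and by (3) $V$ strictly decreases. Since $W$ gains $\Delta_W$ and $U$ loses at most $\Delta_U$, we obtain $\Delta_W<\Delta_U$.

For motion against the wave we may take $u<0<\bar v$. Now $x$ crosses a rising flank of $U$ from its bottom $x_0=x(t_0)$ to its top $x_1=x(t_1)$, with $x_0<x(t)<x_1$ in between. During this time $f\le0$ and $y(t)\ge y_0\equiv y(t_0)$. Choose a maximum $y_2$ of $W$ with $y_2-b\le y_0<y_2$, and a minimum $y_1\in(y_2-b,y_2)$. Then $g\ge0$ on $[y_2-b,y_1]$ and $g\le0$ on $[y_1,y_2]$.

The coordinate $y$ cannot reach $y_2$ during the crossing, by the usual estimate for Stokes' drift [10]. If it did so at time $t$, the inequality $\dot y\le|u|+g(y)$ would require $|u|+g>0$ on $[y_0,y_2]$ and
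$$
t-t_0\ge\int_{y_0}^{y_2}\frac{dy}{|u|+g}\ge\int_{y_0}^{y_2}\frac{|u|-g}{u^2}\,dy
=\frac{y_2-y_0}{|u|}+\frac{W(y_2)-W(y_0)}{u^2}.
$$
The last term is nonnegative. Thus $x(t)-x_0=y_2-y_0-|u|(t-t_0)\le0$, a contradiction.

Nor can $y(s)\ge y_1$ hold at a time $s\in[t_0,t_1)$. At any later time of the crossing with $x(t)>x(s)$ we would have $y_1<y(t)<y_2$ and hence $\dot x\le0$, so $x$ could not get beyond $x(s)<x_1$. The whole crossing therefore takes place where $g\ge0$. As $u<0$, Eq. (3) again makes $V$ strictly decrease, and $\Delta_U<\Delta_W$ follows. This proves *(ii)*.

To treat general potentials, we reduce Eq. (2) to a discrete rule. Let the forces take constant values $f_i$, $g_i$ on the cells $[ih,(i+1)h]$, where $b/h$ is an integer and $f_i+g_j\ne0$ for all $i,j$. We round such *step forces* by averaging over $[x-h/4,x+h/4]$. This makes them Lipschitz continuous and preserves their zero mean and the number of wells.

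We also allow a constant load $L$, provided that $f_i+g_j-L$ has the same sign as $f_i+g_j$ for all $i,j$. At $\gamma=nh$ the unrounded force in cell $i$ is
$$F_i^n=f_i+g_{i-n}-L,\qquad \mu\equiv\min_{i,n}|F_i^n|>0 .$$
Because $f$ and $g$ have zero mean, both signs occur for each $n$. We call $ih$ a resting point if $F_{i-1}^n>0>F_i^n$.

*Stepping rule. Let $|e+L|\le\mu/2$, and let the particle be within $h/2$ of a resting point $ih$ at $\gamma=nh$. If $\gamma$ changes by $\pm h$ at a sufficiently small constant speed, the particle ends within $h/2$ of the resting point reached by sliding downhill from $(i\pm\frac12)h$ in the new landscape.*

By reflection it suffices to treat $\gamma=nh+\sigma$ with $\sigma$ increasing from $0$ to $h$. The unrounded force is then $F_j^{n+1}$ on $[jh,jh+\sigma]$ and $F_j^n$ on $[jh+\sigma,(j+1)h]$. Consider the midpoint of an interval of length at least $h/2$ on which this force is positive. There $\dot x\ge\mu/2$. If the midpoint moves no faster than $|u|<\mu/2$, the particle cannot cross it to the left, so it is a lower fence. An interval of negative force gives an upper fence in the same way.

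Suppose $F_i^{n+1}>0$, and let $k>i$ be the first index with $F_k^{n+1}<0$. The interval $[(i-1)h+\sigma,ih+\sigma]$ supplies a lower fence throughout the step. An upper fence is supplied by $[ih+\sigma,(i+1)h]$ for $\sigma\le h/2$, and afterwards by $[kh,kh+\sigma]$, which lies further right. The particle thus ends at $x\le(k+\frac12)h$.

At $\sigma=h$ the rounded force is at least $\mu$ on $J=[(i+\frac14)h,(k-\frac14)h]$. By uniform continuity it is at least $3\mu/4$ on $J$ for $\sigma\ge h-\sigma_0$, with some $0<\sigma_0\le h/4$ independent of $i$ and $n$. In this last stage the lower fence ensures $x\ge(i+\frac14)h$, and $\dot x\ge\mu/4$ on $J$. If $|u|\le\mu\sigma_0/(4b)$, the particle has time to traverse $J$, and it ends within $h/2$ of $kh$.

Suppose instead $F_i^{n+1}<0$, and let $k\le i$ be the last index with $F_{k-1}^{n+1}>0$. Cell $i$ supplies a fixed upper fence. A lower fence is supplied by $[(i-1)h+\sigma,ih]$ for $\sigma\le h/2$, and afterwards by $[(k-1)h,(k-1)h+\sigma]$, which lies further left. In the last stage $\dot x\le-\mu/4$ on $[(k+\frac14)h,(i+\frac34)h]$. The particle again ends within $h/2$ of $kh$, which proves the rule.

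For steady translation, the rule iterates a map on the finitely many states $(i,n)$ modulo $b/h$. An orbit is eventually periodic and so has a rational velocity ratio. Solutions of (2) cannot cross. Any other solution with the same $e(t)$ therefore stays between two copies, one period apart, of a solution that follows this orbit. Every motor with step forces is thus locked at rational ratios.

Arbitrary $f$ and $g$ are uniformly approximated by step forces: take cell averages and perturb them slightly, keeping zero mean, so that no sum $f_i+g_j$ vanishes. Locked motors are therefore dense. Each of them has the same ratios as a nearby motor with step forces, so its ratios are rational.

To see which ratios are allowed, we evaluate $\dot x$ at the extrema of $f$, and $\dot y$ at the extrema of $g$. For small $|u|$,
$$
\begin{array}{lll}
f_+>g_-: & \dot x>0 \text{ at the maxima of } f, & d_\pm\ge0;\\
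f_+<g_-: & \dot y<0 \text{ at the minima of } g, & d_\pm\le\pm1;\\
g_+>f_-: & \dot y>0 \text{ at the maxima of } g, & d_\pm\ge\pm1;\\
g_+<f_-: & \dot x<0 \text{ at the minima of } f, & d_\pm\le0.
\end{array}\tag{6}
$$
Step forces satisfy one of the first two lines and one of the last two. Lines 1 and 3 give the quadrant (1), and lines 2 and 4 its mirror image. Lines 1 and 4 give $(0,0)$, and lines 2 and 3 give $(1,-1)$. No other pairs are possible.

A locked motor obeying (1) must also satisfy $f_+-g_-\ge e_0$. Otherwise the second line of (6), applied with $e=-e_0$, would give $d_-\le-1$. Hence, for $|e|<e_0$, we have $\dot x>0$ at the maxima of $f$ whatever the value of $\gamma$. Once the particle has passed such a point, no translation can bring it back. In this sense, which is that of [3], the motor never steps backwards.

It remains to realize the allowed pairs. By (6), the step forces $f=(2,-2)$, $g=(1,-1)$ give $(0,0)$, and their exchange gives $(1,-1)$. The choice $f=g=(2,-1,-1)$ gives $(1,0)$, by (6) and *(ii)*.

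For the other pairs we generalize example (5). Let $W$ be a sawtooth of period 1, with $g=1-w$ in the *windows* $y\in[0,w]+\mathbb Z$ and $g=-w$ in the *gaps* between them. Divide the $x$ axis into alternating *doors*, of length at most $w$, and *chutes*, with
$$w-1<f<w\ \text{ in doors},\qquad f>w\ \text{ in chutes}. \tag{7}$$
All end points are multiples of $h$. The unrounded total force is negative exactly where a door overlaps a gap. A door $[a,a']$ is *open* if it lies inside a window, that is, for
$$\gamma\in[a'-w,\,a]+\mathbb Z. \tag{8}$$

*Door rule. The resting point followed by the particle stays in a closed door until that door opens. It then moves to the next door on the right that is closed at that moment.*

Indeed, a closed door overlaps exactly one gap, because it is no longer than a window. Its negative cells form one block, whose left end is the only resting point in the door. If the door is still closed after a step of $\gamma$, it overlaps the same gap, since changing gaps requires passing through a grid point in the set (8). The half step of the stepping rule then leaves the particle in the door or in the preceding chute, and not to the right of the new block. It therefore slides to the left end of that block. If the door has opened, the force is positive from the preceding chute up to the next block, and the particle slides there. This proves the door rule and, after dividing the forces by ten, the claim made for example (5).

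In the following constructions $\ell\in(0,1)$ is a multiple of $1/K$, the number $1/(Kh)\ge2$ is an integer, and $w=\ell-h$.

Given rational $d_+\ge1$ and $d_->0$, write $d_\pm=N/N_\pm$ with positive integers, so that $N_+\le N$. Put
$$K=N_++N_-,\qquad \ell=N_+/K. \tag{9}$$
Take doors $[\alpha_j,\alpha_j+w]$ whose spacings $\alpha_{j+1}-\alpha_j$ repeat periodically as follows: $K$ spacings equal to $\ell$, then $N-N_+$ spacings equal to 1. The period is $b=K\ell+N-N_+=N$, and it contains $N+N_-$ doors. The doors thus cover a fraction
$$\phi=w+w/d_- \tag{10}$$
of the axis, and $w<\phi<1$. Setting $f=\phi-1$ in the doors and $f=\phi$ in the chutes gives zero mean and satisfies (7).

By (8), door $j$ is open only at $\gamma\equiv\alpha_j \pmod 1$. Doors a unit distance apart open together, so the particle passes them in a single jump. After a spacing $\ell$, it waits until $\gamma$ has increased by $\ell$ or decreased by $1-\ell$. Advancing by $N$ therefore takes an increase of $\gamma$ by $K\ell=N_+$, or a decrease by $K(1-\ell)=N_-$. The gear ratios are $N/N_\pm$, as required. For instance, $N_\pm=1$ gives $\bar v=N|u|$.

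The remaining pairs $(d_+,0)$ with $d_+>1$ follow from $(1,d_+-1)$ by the exchange (4). This completes the proof of *(i)*; see also [11].

The same construction proves *(iv)*. Let $e=-L$. By (3), the drive supplies the power $g(y)u\le g_\pm|u|$, and on average this power equals $\overline{\dot x^2}+L\bar v$. Any motor that keeps its gear ratios under the load therefore has efficiencies $\varepsilon_\pm=L\bar v/\overline{gu}$ satisfying
$$\frac{Ld_\pm}{g_\pm}\le\varepsilon_\pm\le1. \tag{11}$$
For the motor (9), (10), the sums $f_i+g_j$ take only the values $L_*$ and $L_*\pm1$, where $L_*=w/d_-<1$. No load $0\le L<L_*$ changes their signs, so the ratios persist at sufficiently small speed. Moreover,
$$\frac{L_*d_-}{g_-}=1,\qquad \frac{L_*d_+}{g_+}=\frac{w(1-\ell)}{\ell(1-w)}\longrightarrow1\quad(h\to0).$$
Choosing $h$ small and $L$ close to $L_*$ brings both efficiencies arbitrarily close to one. The load bounds $L\le g_\pm/d_\pm$ contained in (11) are approached at the same time.

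We turn to single wells. By *(ii)*, $d_+>1$ and $d_->0$ exclude each other, which leaves the pairs listed in *(iii)*. The pair $(1,0)$ was realized above, so by (4) it suffices to construct $(1,r)$ for $r>0$.

Take markers $\alpha_j\in\mathbb Z/K$, repeated with period 1, whose largest spacing is $s\le\ell$. The doors are $[\alpha_j,\alpha_{j+1}-h]$, so each chute is one cell wide. Set $f=-c$ in one longest door per period, with $0<c<1-\ell$, and $f=h/2$ in the other doors. In the chutes, give $f$ the common value fixed by zero mean. This value diverges as $h\to0$, so (7) holds for small $h$.

The force $f$ is negative on only one interval per period, so $U$ is single-well. Also,
$$\frac{\Delta_U}{\Delta_W}\longrightarrow\frac{cs}{\ell(1-\ell)}\qquad(h\to0),$$
locally uniformly in $c$. By continuity in $c$, the amplitude ratio can be given any value in $(0,s/\ell)$.

For increasing $\gamma$, door $j$ opens at $\gamma\equiv\alpha_{j+1}-\ell$. Door $j+1$ is then closed, and it opens after a further increase by $\alpha_{j+2}-\alpha_{j+1}$. Hence $d_+=1$.

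For decreasing $\gamma$, the door starting at a marker $\alpha$ opens at $\gamma\equiv\alpha$. The particle moves to the door starting at $S(\alpha)$, the last marker not exceeding $\alpha+\ell$. That door opens after $\gamma$ has decreased by $1-[S(\alpha)-\alpha]$. Two choices of markers now suffice.

*(a)* For $r=p/q$, take $K=p+q$, $\ell=p/K$, and all multiples of $1/K$ as markers. Then $S(\alpha)=\alpha+\ell$ and $d_-=\ell/(1-\ell)=r$. Every amplitude ratio below $1/p$ is available.

*(b)* For integer $r$, take $K>r$, $\ell=1-1/K$, and markers $0,1/K,\dots,r/K$ modulo 1. Then $S(0)=r/K$, and $S(i/K)=1+(i-1)/K$ for $1\le i\le r$. In $r+1$ openings the particle advances by $r$ while $\gamma$ decreases by 1, so $d_-=r$. Since $s/\ell=(K-r)/(K-1)\to1$ as $K\to\infty$, every amplitude ratio below 1 is available. This proves *(iii)*.

The stepping rule also covers translations that change direction. Let the motor (9), (10) be driven by a slow unbiased random walker with step $h$, step duration $\tau$, and diffusion constant $D=h^2/(2\tau)$. Each of the $K$ waits per period ends when the walker has moved by $+\ell$ or $-(1-\ell)$. These waiting times are independent and have mean $\ell(1-\ell)/(2D)$. By the law of large numbers, almost surely
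$$\bar v=\frac{2DN}{K\ell(1-\ell)}=2D\,(d_++d_-), \tag{12}$$
with the period of $W$ as the unit of length.

Finally, we relax the overdamped and noiseless description for a locked motor obeying (1). Let $F=f+g$ be bounded by $F_0$ and have Lipschitz constant $\Lambda$ in $x$. If $m\ddot x+\dot x=F$ and initially $|\dot x|\le F_0$, then $|\dot x|\le F_0$ at all times. The variable $X=x+m\dot x$ satisfies $\dot X=F(x,\gamma)$, which is Eq. (2) for $X$ with $|e|\le m\Lambda F_0$. For $m\Lambda F_0<e_0$ the gear ratios are therefore unchanged. Backward steps also remain impossible. When $x$ reaches a maximum $x_*$ of $f$ from the left, $X\ge x_*$ holds from then on, and $m\dot x=X-x$ keeps $x\ge x_*$.

For thermal noise, write $dx=F\,dt+d\xi$, where $\xi$ is a Brownian motion of variance $2k_BTt$. Let $\tilde\xi$ interpolate $\xi$ linearly between multiples of $1/\Lambda$, and put $X=x-\xi+\tilde\xi$. Suppose that in each of these time intervals $\xi$ stays within $\theta=e_0/(4\Lambda)$ of its initial value. Then $|X-x|\le2\theta$, and $X$ solves (2) with $|e|\le3\Lambda\theta<e_0$. By the reflection principle, the supposition fails before time $t$ with probability at most
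$$2\lceil\Lambda t\rceil\exp\!\left(-\frac{e_0^2}{64\Lambda k_BT}\right). \tag{13}$$
The particle thus stays close to a trajectory of the locked motor for a time exponentially long in $1/T$. This is consistent with the reversibility found in [1], where $u\to0$ is taken at fixed temperature.

The optical realization proposed in [3], based on the tweezer ratchet of [12], could test these results with only a change of the static profile. Example (5) needs four slopes per period. At sufficiently slow translation it tolerates arbitrary force errors of up to one tenth of the force of the moving wave. High gear ratios, nearly equal amplitudes, and efficiencies near one use finer structures or smaller force margins, and our estimates then guarantee operation only at lower speeds. Within these limits, a two-wave potential can serve as a rectifier and a gearbox at once, with the two gear ratios chosen independently.

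---

[1] J. M. R. Parrondo, Phys. Rev. E **57**, 7297 (1998); Y. Shi and Q. Niu, Europhys. Lett. **59**, 324 (2002).

[2] For reviews see P. Reimann, Phys. Rep. **361**, 57 (2002); P. Hänggi and F. Marchesoni, Rev. Mod. Phys. **81**, 387 (2009).

[3] M. Porto, M. Urbakh, and J. Klafter, Phys. Rev. Lett. **85**, 491 (2000); arXiv:cond-mat/0006051.

[4] G. Oshanin, J. Klafter, and M. Urbakh, Europhys. Lett. **68**, 26 (2004); *Saltatory drift in a randomly driven two-wave potential*, arXiv:cond-mat/0510439.

[5] M. O. Magnasco, Phys. Rev. Lett. **71**, 1477 (1993); R. Bartussek, P. Hänggi, and J. G. Kissner, Europhys. Lett. **28**, 459 (1994).

[6] T. Dittrich and N. Medina Sánchez, *Punchets: nonlinear transport in Hamiltonian pump-ratchet hybrids*, arXiv:1708.05701.

[7] J. Loehr, M. Loenne, A. Ernst, D. de las Heras, and T. M. Fischer, Nat. Commun. **7**, 11745 (2016).

[8] J. Guckenheimer and Yu. Ilyashenko, Moscow Math. J. **1**, 27 (2001); I. Schurov and N. Solodovnikov, arXiv:1405.3251.

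[9] I. M. Sokolov, *Ideally efficient irreversible molecular gears*, arXiv:cond-mat/0002251.

[10] C. Van den Broeck, Europhys. Lett. **46**, 1 (1999).

[11] If many wells per period are allowed, every pair in *(i)* also occurs with equal amplitudes and equal minimal periods. Add $A_1\sin(2\pi x/P)$ to $U$ and $A_2\sin(2\pi y/P)$ to $W$, where $P$ is a large multiple of $b$. Fix $A_1>\Delta_U+\Delta_W$ and choose $A_2>0$ by continuity so that the amplitudes agree. The added forces are $O(1/P)$ and leave the gear ratios unchanged.

[12] L. P. Faucheux, L. S. Bourdieu, P. D. Kaplan, and A. J. Libchaber, Phys. Rev. Lett. **74**, 1504 (1995).
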